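\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tsp}{\mathtt{TSP}}
\newcommand{\comb}{\mathtt{Comb}}
\newcommand{\hk}{\mathtt{HK}}
\newcommand{\XXX}{\mathcal{X}}

\title{A short proof of the comb integrality gap\\ for typical Euclidean TSP instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pegden and Sevekari that, on random Euclidean instances, the Held--Karp relaxation with all comb inequalities of bounded size stays a constant factor below the length of the shortest tour. The cheap fractional solution is the average of a tour and a $2$-factor without short cycles. The same construction shows that branch-and-cut with these inequalities needs $e^{\Omega(n)}$ nodes.
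\end{abstract}

\section{Introduction}

The Euclidean Traveling Salesman Problem is NP-hard \cite{Pap}, although it can be approximated to any fixed accuracy in polynomial time \cite{Aro,Mit}. In practice, instances with tens of thousands of points have been solved exactly by linear programming methods \cite{ABCC}. It is natural to ask whether these methods run in polynomial time on typical inputs. Pegden and Sevekari \cite{PS} showed that a large class of them do not, and this paper gives a simpler proof of their results.

Throughout, $d\ge2$ is fixed and $\XXX_n$ consists of the first $n$ terms of a sequence of independent uniform points of $[0,1]^d$. We write $\tsp(X)$ for the length of a shortest tour of a finite set $X\subset\R^d$.

\subsection{Branch-and-cut and comb inequalities}

A branch-and-cut algorithm splits the set of tours recursively, by forcing and forbidding edges. It discards a subproblem once a linear program shows that the subproblem contains no better tour than one already found. The basic program is the \emph{Held--Karp relaxation}. It has a variable $x_e$ for each pair $e$ of points of $X$, and minimizes the length $\sum_e |e|\,x_e$ subject to
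\begin{equation}\label{eq:hk}
0\le x_e\le1,\qquad x(\delta(\{v\}))=2\quad(v\in X),\qquad x(\delta(Q))\ge2\quad(\emptyset\ne Q\subsetneq X).
\end{equation}
Here $x(\delta(Q))$ is the total weight of the edges with exactly one end in $Q$. Solvers tighten \eqref{eq:hk} with cutting planes, notably the following ones \cite{Chv,GP}.

\begin{definition}[Comb inequality]
A \emph{comb} consists of a \emph{handle} $H\subseteq X$ and an odd number of pairwise disjoint \emph{teeth} $T_1,\dots,T_t\subseteq X$, each meeting both $H$ and $X\setminus H$. Its \emph{size} is $|H\cup T_1\cup\dots\cup T_t|$, and its inequality is
\begin{equation}\label{eq:comb}
x(\delta(H))+\sum_{j=1}^t x(\delta(T_j))\ge 3t+1.
\end{equation}
\end{definition}

For an integer $c\ge1$, let $\comb_c(X)$ be the minimum length subject to \eqref{eq:hk} and the inequalities of all combs of size at most $c$. We prove the following bounds, in the branch-and-bound model of \cite{FP,PS}, which is recalled in Section~\ref{sec:bnb}.

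\begin{theorem}\label{thm:bnb}
Fix $c$. With high probability, every branch-and-bound tree that solves the TSP on $\XXX_n$ with the lower bound $\comb_c$ has $e^{\Omega(n)}$ leaves.
\end{theorem}

\begin{theorem}\label{thm:bnbgeneral}
Let $c=o(\log n)$. With high probability, every such tree has at least $\exp(n^{1-o(1)})$ leaves.
\end{theorem}

The corresponding bounds in \cite{PS} are $e^{\Omega(n/\operatorname{polylog} n)}$ for fixed $c$ and $e^{\Omega(\sqrt n)}$ for $c=O(\log n/\log\log n)$. They extend a theorem of Frieze and Pegden \cite{FP} on the Held--Karp bound alone. For worst-case lower bounds on TSP search trees, see \cite{CH,DDM}.

\subsection{Asymptotic constants for the TSP and its relaxations}

Beardwood, Halton and Hammersley \cite{BHH} proved that there is a constant $\beta^d_\tsp>0$ with
\begin{equation}\label{eq:bhh}
\tsp(\XXX_n)\,n^{-\frac{d-1}{d}}\to\beta^d_\tsp\qquad\text{almost surely.}
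\end{equation}
Goemans and Bertsimas \cite{GB} obtained a constant $\beta^d_\hk$ playing the same role for the Held--Karp relaxation, and Frieze and Pegden \cite{FP} showed that $\beta^d_\hk<\beta^d_\tsp$. Following \cite{PS}, let $\gamma^{c,d}_\comb$ be the least constant $\gamma$ such that
\[
\limsup_{n\to\infty}\ \comb_c(\XXX_n)\,n^{-\frac{d-1}{d}}\le\gamma\qquad\text{almost surely.}
\]
The main theorem is that the gap survives the addition of small combs.

\begin{theorem}[Pegden and Sevekari \cite{PS}]\label{thm:sep}
For every $c$ and every $d\ge2$, we have $\gamma^{c,d}_\comb<\beta^d_\tsp$.
\end{theorem}

We prove Theorem~\ref{thm:sep} in Section~\ref{sec:sep}, with a gap of at least $e^{-O(c)}$, and Theorems~\ref{thm:bnb} and~\ref{thm:bnbgeneral} in Section~\ref{sec:bnb}. Apart from \eqref{eq:bhh}, the only result we quote is McDiarmid's inequality. The proofs use only that each \emph{tooth} has at most $c$ points, so all three theorems remain true when the handle and the number of teeth are unrestricted.

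\subsection{Notation}

We identify a set of edges with its indicator vector, and write $\ell(x)=\sum_e|e|\,x_e$, where $|e|$ is the Euclidean length of $e$. A \emph{$2$-factor} of $X$ is a union of vertex-disjoint cycles covering $X$. A vector is \emph{$c$-feasible} if it satisfies the constraints defining $\comb_c$. By the triangle inequality, $\tsp(X)$ is also the least length of a closed walk visiting every point of $X$; we take this as the definition when $|X|\le2$.

\section{Separating the Comb LP from the TSP}\label{sec:sep}

We keep the strategy of Frieze and Pegden \cite{FP}: find a finite configuration, or \emph{gadget}, on which a fractional solution beats the tour, and show that a random set contains linearly many isolated gadgets.

The gadget of \cite{FP,PS} consists of two concentric rings and two further points. Using it against combs takes two substantial arguments in \cite{PS}. The first is a structural analysis of the combs that a half-integral solution can violate. The second controls how the optimal tour enters the gadget, by placing twelve copies of it inside two further layers of construction, with another layer when $d\ge3$. We avoid both as follows.

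\begin{enumerate}[label=(\arabic*)]
\item Our solution is the average of a tour and a $2$-factor with long cycles. Each of the two satisfies all small comb inequalities by itself.
\item Our gadget is a piece of honeycomb of radius $R$, with each point replaced by a cluster of more than $c$ points. The clusters supply the long cycles.
\item The saving in a gadget is of order $R^2$, while rerouting the tour at a gadget costs $O(R)$. So it does not matter where the tour enters, or in what dimension.
\end{enumerate}

Tight clusters were used in \cite{FP} to compare $2$-factors of different girths. That a $2$-edge-connected network with vertices of degree $3$ can be shorter than every tour is classical \cite{MMP}; see \cite{Hou} for related Euclidean examples.

\subsection{A lemma for comb inequalities}

The second half of the next proof is the usual parity argument for the validity of combs, applied to a $2$-factor.

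\begin{lemma}\label{lem:average}
Let $F$ be a $2$-factor of $X$ whose cycles all have more than $c$ vertices. Let $P$ be a tour of $X$ such that $P(\delta(Q))\ge4$ whenever $\emptyset\ne Q\subsetneq X$ is the vertex set of a union of cycles of $F$. Then $\frac12(F+P)$ is $c$-feasible.
\end{lemma}

\begin{proof}
The bounds and degree constraints are clear. If $Q$ splits a cycle of $F$, then $F$ and $P$ each have at least two edges in $\delta(Q)$. If $\emptyset\ne Q\subsetneq X$ splits no cycle, then $P$ has at least four. This gives \eqref{eq:hk}.

Now take a comb whose teeth have at most $c$ points each. A tooth $T$ contains no cycle of $F$, so $F$ induces on $T$ a disjoint union of paths (possibly single points), each contributing $2$ to $F(\delta(T))$. If there are at least two paths, then $F(\delta(T))\ge4$. If there is only one, it meets both $H$ and its complement, and so uses an edge of $\delta(H)$. In both cases
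\[
F(\delta(T))+\bigl|\{e\in F\cap\delta(H): e\subseteq T\}\bigr|\ge3.
\]
The teeth are disjoint, so summing over them shows that the left side of \eqref{eq:comb} at $x=F$ is at least $3t$. It is also even, since a $2$-factor crosses every cut an even number of times. As $3t$ is odd, $F$ satisfies \eqref{eq:comb}. The same argument applies to $P$, and hence the average satisfies \eqref{eq:comb}.
\end{proof}

\subsection{Construction of the gadget}

Tile the plane $\R^2\subseteq\R^d$ by regular hexagons of side $5$. For a large number $R>11$, take the sides of all hexagons that meet the disc of radius $R-11$ about the origin, and subdivide each side into five edges of length $1$. Call the resulting graph $\Gamma=(S,E)$. All points of $S$ are within distance $R-1$ of the origin. The graph is connected and each edge lies on a cycle, so it is $2$-edge-connected.

The degrees in $\Gamma$ are $2$ and $3$. Call a vertex of degree $3$ a \emph{junction}, and let $J$ be the number of junctions, so that $|E|=|S|+J/2$. Every corner of the tiling inside the disc is a junction, so $J=\Omega(R^2)$. We fix $R$, once and for all, so that $J\ge60R$. Note that $R$ and $\Gamma$ do not depend on $c$.

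\begin{lemma}\label{lem:honeycomb}
$\tsp(S)\ge|E|+12R$.
\end{lemma}

\begin{proof}
Two sides of the tiling either meet at $120^\circ$ or are at distance at least $5$. Hence two points of $S$ that are not adjacent in $\Gamma$ are at distance at least $\sqrt3$. Let $P$ be a tour of $S$, and call $|e|-1\ge0$ the \emph{excess} of an edge $e\in P$.

Let $v$ be a junction. One of its three neighbors $u$ in $\Gamma$ is not joined to $v$ in $P$. Since $u$ has degree $2$ in $\Gamma$, some edge of $P$ at $u$ is not in $E$. Let $v$ choose this edge. Its excess is at least $\sqrt3-1>0.7$.

Junctions are at least $5$ apart, so each point is adjacent to at most one of them. Thus an edge is chosen at most twice, and an edge chosen twice has length at least $3$ and excess at least $2>2\cdot0.7$. The total excess is therefore at least $0.7J$, and
\[
\ell(P)\ge|S|+0.7J=|E|+0.2J\ge|E|+12R.\qedhere
\]
\end{proof}

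\begin{definition}
Let $k=c+3$, $m=k|S|$ and $\ep=1/|S|$. A \emph{gadget} with center $o\in\R^d$ is a set $A=\bigcup_{s\in S}C_s$, where the \emph{cluster} $C_s$ consists of $k$ points within distance $\ep$ of $o+s$.
\end{definition}

A gadget has $m$ points, all within distance $R$ of its center. The next lemma compares tour lengths before and after an isolated set is contracted to a point. We will apply it first to clusters and then to whole gadgets. It rests on the observation of \cite{FP} that an optimal tour visits an isolated set at most twice, and it is proved in Appendix~\ref{app:contract}.

\begin{lemma}\label{lem:contract}
Let $X\subset\R^d$ be finite, let $\emptyset\ne A\subseteq X$, and let $r>0$. Suppose that all points of $A$ are within distance $r$ of a point $o$, and all points of $X\setminus A$ are at distance at least $20r$ from $o$. Then
\[
\tsp(X)\ge\tsp\bigl((X\setminus A)\cup\{o\}\bigr)+\tsp(A)-8r.
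\]
\end{lemma}

\subsection{The half-integral solution on a gadget}

\begin{lemma}\label{lem:gadget}
Every gadget $A$ has a $2$-factor $F$ and a tour $P$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $F$ consists of one cycle on each cluster, and has an edge in common with $P$;
\item $P(\delta(Q))\ge4$ whenever $\emptyset\ne Q\subsetneq A$ is a union of clusters;
\item $\frac12\bigl(\ell(F)+\ell(P)\bigr)\le\tsp(A)-11R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ consist of a shortest tour of each cluster. Double every edge of $\Gamma$ and take an Euler circuit. It passes through each $s\in S$ exactly $\deg s$ times, where $\deg s\le3$ is the degree in $\Gamma$. Delete $\deg s$ edges from the cycle of $F$ on $C_s$, leaving $\deg s$ paths (possibly single points). Now follow the Euler circuit, traversing a different one of these paths at each passage through $s$. The result is a tour $P$ of $A$.

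Since $k\ge4$, some edge of $F$ was not deleted, which gives (a). Every cut of $\Gamma$ has at least two edges and each is used twice, which gives (b).

For (c), note that $P$ consists of edges of $F$ and $2|E|$ edges of length at most $1+2\ep$. As $\ep|E|\le3/2$,
\[
\tfrac12\bigl(\ell(F)+\ell(P)\bigr)\le\ell(F)+|E|+3.
\]
On the other hand, $1-\ep\ge20\ep$, so we may contract the clusters one at a time by Lemma~\ref{lem:contract} with $r=\ep$. What remains is a translate of $S$, so Lemma~\ref{lem:honeycomb} gives
\[
\tsp(A)\ge\tsp(S)+\sum_{s\in S}\bigl(\tsp(C_s)-8\ep\bigr)\ge|E|+12R+\ell(F)-8.
\]
The two bounds differ by $12R-11\ge11R$.
\end{proof}

\subsection{Inserting the gadgets into a tour}\label{ss:insert}

Tile $\R^d$ by the \emph{boxes} $40R\,(z+[0,1)^d)$, $z\in\mathbb Z^d$. A box is \emph{good} for $X$ if its intersection with $X$ is a gadget centered at the center of the box.

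Suppose that $X$ has $N\ge3$ good boxes, with gadgets $A_1,\dots,A_N$ and centers $o_1,\dots,o_N$. Let $F_i$ and $P_i$ be given by Lemma~\ref{lem:gadget} for $A_i$, let $a_ib_i$ be an edge that they share, and put
\[
y_i=\tfrac12\bigl((F_i\setminus\{a_ib_i\})+(P_i\setminus\{a_ib_i\})\bigr).
\]
Replace each $A_i$ by the single point $o_i$ and take a shortest tour of the resulting set. Then move the two edges at each $o_i$ so that one ends at $a_i$ and the other at $b_i$. Call this set of edges $M$. Each contraction costs $8R$ in Lemma~\ref{lem:contract}, and moving two edges costs at most $2R$, so
\begin{equation}\label{eq:M}
\ell(M)\le\tsp(X)-\sum_{i=1}^N\tsp(A_i)+10RN.
\end{equation}
Adding to $M$ any Hamilton path of $A_i$ from $a_i$ to $b_i$, for each $i$, gives a tour of $X$. We call these tours \emph{standard}.

\begin{proposition}\label{prop:insert}
Take a standard tour and a set $U\subseteq\{1,\dots,N\}$, and for each $i\in U$ replace the path through $A_i$ by $y_i$. The resulting vector $x$ is $c$-feasible, and
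\[
\ell(x)\le\tsp(X)-RN+2Rm\,(N-|U|).
\]
\end{proposition}

\begin{proof}
We have $x=\frac12(F+P)$, where $F$ and $P$ are obtained from the given tour by using $F_i\setminus\{a_ib_i\}$ and $P_i\setminus\{a_ib_i\}$, respectively, in each $A_i$ with $i\in U$. Here $P$ is a tour and $F$ is a $2$-factor. One cycle of $F$ contains $M$ and runs through the cluster of $a_i$ and $b_i$ in every gadget. Its other cycles are single clusters of the gadgets $A_i$, $i\in U$. So all its cycles have at least $k>c$ vertices.

Let $\emptyset\ne Q\subsetneq X$ be the vertex set of a union of cycles of $F$. Passing to the complement, we may assume that $Q$ avoids the cycle containing $M$. Then for some $i\in U$, the set $Q\cap A_i$ is a nonempty union of clusters containing neither $a_i$ nor $b_i$. By Lemma~\ref{lem:gadget}(b), at least four edges of $P_i\setminus\{a_ib_i\}$ leave $Q$. Lemma~\ref{lem:average} now shows that $x$ is $c$-feasible.

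A Hamilton path of a gadget has length at most $2Rm$. Hence
\[
\ell(x)\le\ell(M)+\sum_{i=1}^N\ell(y_i)+2Rm\,(N-|U|).
\]
The claim follows from \eqref{eq:M} and the bound $\ell(y_i)\le\tsp(A_i)-11R$ of Lemma~\ref{lem:gadget}(c).
\end{proof}

It remains to know that good boxes are plentiful. This is a routine computation, given in Appendix~\ref{app:prob}.

\begin{lemma}\label{lem:boxes}
There is a constant $K=K(d)$ such that, whenever $n\ge e^{Kc}$, there is a scale $0<\lambda\le40Rn^{1/d}$ for which $\lambda\XXX_n$ has at least $ne^{-Kc}$ good boxes with probability at least $1-\exp(-ne^{-Kc})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
For fixed $c$, the failure probabilities in Lemma~\ref{lem:boxes} are summable in $n$. So almost surely $\lambda\XXX_n$ has $N\ge ne^{-Kc}$ good boxes for all large $n$. Apply Proposition~\ref{prop:insert} with $U=\{1,\dots,N\}$ and divide by $\lambda$ to get
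\[
\comb_c(\XXX_n)\le\tsp(\XXX_n)-\frac{RN}{\lambda}\le\tsp(\XXX_n)-\frac{e^{-Kc}}{40}\,n^{\frac{d-1}{d}}.
\]
By \eqref{eq:bhh}, $\gamma^{c,d}_\comb\le\beta^d_\tsp-e^{-Kc}/40$.
\end{proof}

\section{Lower Bounds for Branch and Bound}\label{sec:bnb}

Each node $v$ of a branch-and-bound tree carries a set $I_v$ of forced edges and a set $O_v$ of forbidden edges. Let $\Lambda_v$ be the set of tours that contain $I_v$ and avoid $O_v$. The root carries no restrictions, and the sets $\Lambda_w$ of the children $w$ of $v$ cover $\Lambda_v$. The lower bound at $v$ is the least length of a $c$-feasible vector equal to $1$ on $I_v$ and to $0$ on $O_v$, or $\infty$ if there is none. A node is pruned when its bound is at least the length of the best tour found so far, and the tree \emph{solves} the instance when all its leaves are pruned. Whatever the branching rule and the heuristic for finding tours, such a tree has two properties:
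\begin{enumerate}[label=(\roman*),nosep]
\item every tour lies in $\Lambda_v$ for some leaf $v$;
\item the lower bound at every leaf is at least $\tsp(X)$.
\end{enumerate}
We use nothing else. A branch-and-cut algorithm that adds only some of the combs of size at most $c$ computes weaker bounds, so its tree has these properties too.

As in \cite{FP,PS}, we show that each leaf covers only a small fraction of a suitable family of tours. Those papers obtain the family from a dissection of the cube. For us, the standard tours suffice.

\begin{proposition}\label{prop:leaves}
If $X$ has $N\ge3$ good boxes, then every tree satisfying (i) and (ii) has at least $\exp(N/(2m^2))$ leaves.
\end{proposition}

\begin{proof}
Call an edge \emph{free} if it has both ends in some $A_i$ and is not $a_ib_i$. Choose a standard tour uniformly at random. Its paths through the gadgets are independent, and it contains a given free edge with probability $1/(m-2)$ or $2/(m-2)$. In particular, any requirement that forces or forbids a free edge is met with probability at most $1-1/m$.

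Let $v$ be a leaf such that $\Lambda_v$ contains a standard tour $P$. Let $U$ be the set of $i$ for which no free edge of $A_i$ lies in $I_v\cup O_v$, and let $x$ be obtained from $P$ and $U$ as in Proposition~\ref{prop:insert}. Then $x$ differs from $P$ only on free edges of the gadgets indexed by $U$, so it respects $I_v$ and $O_v$. By (ii),
\[
\tsp(X)\le\ell(x)\le\tsp(X)-RN+2Rm\,(N-|U|),
\]
and so $N-|U|\ge N/(2m)$. Each of the $N-|U|$ gadgets not indexed by $U$ has a forced or forbidden free edge. By independence, the random tour lies in $\Lambda_v$ with probability at most
\[
(1-1/m)^{N/(2m)}\le\exp\bigl(-N/(2m^2)\bigr).
\]
By (i), these probabilities sum to at least $1$ over the leaves.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bnb} and~\ref{thm:bnbgeneral}]
Properties (i) and (ii) are unaffected by scaling. By Lemma~\ref{lem:boxes} and Proposition~\ref{prop:leaves}, with high probability every tree that solves $\XXX_n$ has at least
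\[
\exp\left(\frac{ne^{-Kc}}{2(c+3)^2|S|^2}\right)
\]
leaves. This is $e^{\Omega(n)}$ for fixed $c$, and $\exp(n^{1-o(1)})$ for $c=o(\log n)$.
\end{proof}

\appendix

\section{Tours through an Isolated Set}\label{app:contract}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
We may assume that $A\ne X$ and that $o$ is the origin. Orient a shortest tour of $X$, and suppose that it enters $A$ three times, along edges from $u_j\notin A$ to $w_j\in A$ for $j=1,2,3$. The sum of the unit vectors $u_j/|u_j|$ has nonnegative squared norm, so two of them, say the first two, have inner product at least $-1/2$. These two are at distance at most $\sqrt3$. Going from $u_1$ radially to the sphere of radius $20r$, along a chord, and radially out to $u_2$, we find
\[
|u_1-u_2|\le|u_1|+|u_2|-40r+20\sqrt3\,r<|u_1|+|u_2|-4r.
\]
Therefore
\[
|u_1-u_2|+|w_1-w_2|<|u_1|+|u_2|-2r\le|u_1-w_1|+|u_2-w_2|.
\]
Replacing $u_1w_1$ and $u_2w_2$ by $u_1u_2$ and $w_1w_2$, and reversing the segment from $w_1$ to $u_2$, gives a shorter tour. This is a contradiction.

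So the tour meets $A$ in at most two paths. Joining their ends by at most two segments, each of length at most $2r$, gives a closed walk through $A$. Replacing each of these paths in the tour by the point $o$ gives a closed walk through $(X\setminus A)\cup\{o\}$, and lengthens at most four edges by at most $r$ each. The two walks have total length at most $\tsp(X)+8r$.
\end{proof}

\section{Probability Bounds for Good Boxes}\label{app:prob}

We use McDiarmid's inequality \cite{McD} in the following form. If $Z$ is a function of $n$ independent random variables, and changing one of them changes $Z$ by at most $2$, then $\Pr(Z\le\mathbb EZ-\tau)\le\exp(-\tau^2/(2n))$ for all $\tau>0$.

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Taking $K$ large, we may assume that $n\ge2m$ and $n\ge2^dk$. Let $q=\lfloor(n/k)^{1/d}\rfloor\ge2$ and $\lambda=40Rq$. Then $[0,\lambda)^d$ consists of $q^d$ boxes. A random point falls in a given one with probability $p=q^{-d}\le1/2$, and $k\le np\le2^dk$.

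Let $\alpha=\alpha(d)$ be the ratio of the volume of a ball of radius $\ep$ to that of a box. A box is good when each of $|S|$ prescribed disjoint balls of radius $\ep$ inside it receives exactly $k$ points, and the other $n-m$ points miss the box. This has probability
\[
\frac{n!}{(n-m)!\,(k!)^{|S|}}\,(\alpha p)^m(1-p)^{n-m}
\ \ge\ \left(\frac{\alpha np}{2k}\right)^{m}e^{-2np}
\ \ge\ \left(\frac\alpha2\right)^{m}e^{-2^{d+1}k}.
\]
There are at least $n/(2^dk)$ boxes, and $k$ and $m$ are $O(c)$. So the number $N$ of good boxes satisfies $\mathbb EN\ge2ne^{-K_0c}$ for some $K_0=K_0(d)$. Moving one point changes $N$ by at most $2$, and McDiarmid's inequality gives
\[
\Pr\bigl(N\le ne^{-K_0c}\bigr)\le\exp\bigl(-\tfrac12ne^{-2K_0c}\bigr).
\]
The lemma follows on taking $K\ge2K_0+1$.
\end{proof}

\end{document}
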